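\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Tor}{Tor}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\mi{\mathfrak m}
\def\T{\mathcal T}
\def\F{\mathcal F}
\def\h{\widetilde H}

\begin{document}

\title[The constant term in the regularity of symbolic powers]{The constant term in the regularity bound for symbolic powers of square-free monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hien and Trung proved that $\reg I^{(n)}\le\delta(n-1)+b$ for a square-free monomial ideal $I$, where $\delta=\lim\reg I^{(n)}/n$ and $b$ is the largest regularity of an intersection of minimal primes of $I$. We show that $b$ can be replaced by the minimum of $b$ and the two numbers
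\[
\delta n\Bigl(1+\ln^+\frac{t}{\delta n}\Bigr)\quad\text{and}\quad \max_{k\ge0}\,(\reg I-k)\binom{n+k-1}{k},
\]
where $t$ is the number of minimal primes. The first is optimal up to an absolute factor. The second is the exact bound for the regularity of the degree complexes of $I^{(n)}$ in terms of $n$ and $\reg I$. It follows that $\reg I^{(n)}=O(\delta n\reg I\cdot\ln(h+1))$, where $h$ is the big height of $I$. The dependence on $h$ cannot be removed: $\reg I^{(n)}/n$ is unbounded on the ideals with $\delta\le9$ and $\reg I\le3$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R=K[x_1,\ldots,x_r]$ be a polynomial ring over an arbitrary field, and let $I=I_\Delta$ be a nonzero proper square-free monomial ideal. Its symbolic powers are $I^{(n)}=\bigcap_{\mathfrak p\in\Min(I)}\mathfrak p^n$. The limit
\[
\delta=\delta(I)=\lim_{n\to\infty}\frac{\reg I^{(n)}}{n}
\]
exists by \cite{HoT}, and it can be read off from the symbolic polyhedron \cite{DHHT}. Hien and Trung \cite[Theorem 2.3]{HT} proved that
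\begin{equation}\label{eq-HT}
\reg I^{(n)}\le\delta(n-1)+b\quad\text{for all }n\ge1,
\end{equation}
where $b$ is the maximum of $\reg I_\Gamma$ over the complexes $\Gamma$ generated by a nonempty set of facets of $\Delta$.

The slope in \eqref{eq-HT} cannot be lowered, so the room for improvement lies in $b$. This number can be arbitrarily large while $\delta$ and $\reg I$ stay bounded. For edge ideals, Seyed Fakhari \cite{F} conjectured that $b$ can be replaced by $\reg I$, and this follows from the recent formula of Dupont Garc\'ia and Mart\'inez-Bernal \cite{DM}. Cubic generators already behave differently: an ideal generated in degrees at most $3$ with $\reg I=4$ and $\reg I^{(2)}=8$ appears in \cite[Section 6]{Forest}. For general $I$, Ahmed and Namiq \cite{AN} showed that $\reg I^{(n)}\le n\min\{t,\dim R/I+1\}$, where $t=|\Min(I)|$. A bound in terms of $n$ and $\reg I$ for the square-free part of $I^{(n)}$ was conjectured by Kim and Lew \cite{KL}, who proved a weaker bound under a collapsibility hypothesis; see \cite{Sel} for the algebraic formulation.

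This paper is about what can take the place of $b$ for an arbitrary square-free monomial ideal. Put $\ln^+u=\max\{0,\ln u\}$ and
\[
\lambda(n,\rho)=\max_{0\le k<\rho}\,(\rho-k)\binom{n+k-1}{k}.
\]
Thus $\lambda(1,\rho)=\rho$ and $\lambda(2,\rho)=\lfloor(\rho+1)^2/4\rfloor$. Our main result is the following.

\medskip
\noindent{\bf Theorem \ref{main}.} {\it Let $I$ have $t$ minimal primes. Then, for all $n\ge1$,}
\[
\reg I^{(n)}\le\delta(n-1)+\min\Bigl\{\,b,\ \ \delta n\Bigl(1+\ln^+\frac t{\delta n}\Bigr),\ \ \lambda(n,\reg I)\Bigr\}.
\]

This bound is never weaker than \eqref{eq-HT}, and for each $n$ it can be stronger by an arbitrarily large factor (Example \ref{ex-b}). Both new terms are optimal in the following sense.
\begin{itemize}
\item The bound given by the logarithmic term is attained up to a factor $6$, for every $n$ and for arbitrarily large $t$ (Theorem \ref{sharp-log}).
\item For all $n,\rho\ge2$, the number $\lambda(n,\rho)$ is exactly the largest regularity of a degree complex of $I^{(n)}$ when $\reg I\le\rho$. For fixed $n$ and $\rho\to\infty$, the supremum of $\reg I^{(n)}-\delta(n-1)$ over these ideals is $(1-o(1))\lambda(n,\rho)$ (Theorem \ref{sharp-lambda}).
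\end{itemize}

The logarithmic term yields a bound which is linear in each of $n$, $\delta$ and $\reg I$, up to one logarithm.

\medskip
\noindent{\bf Corollary \ref{cor-height}.} {\it Let $\rho=\reg I$ and let $h$ be the largest height of a minimal prime of $I$. Then, for all $n\ge1$,}
\[
\reg I^{(n)}\le\delta n\bigl(2+\rho+\rho\ln(1+h/\rho)\bigr).
\]

One would like to delete the logarithm, or at least to have some linear bound whose coefficients depend only on $\delta$ and $\reg I$, as for edge ideals. Our second main result says that there is none.

\medskip
\noindent{\bf Theorem \ref{no-linear}.} {\it For every $c>0$ there are a square-free monomial ideal $I$ and an integer $n\ge1$ with $\reg I\le3$, $\delta(I)\le9$ and $\reg I^{(n)}>cn$.}
\medskip

We outline the proofs. As in \cite{HT}, Takayama's formula reduces the problem to the regularity of the ideals $\sqrt{I^{(n)}:x^a}$. These are generated in degrees at most $\delta n$, so some variable lies in a proportion at least $1/(\delta n)$ of their minimal primes. Repeatedly taking the colon by such a variable gives the logarithmic term. The idea is that of the halving algorithm in learning theory \cite{Lit,HPRW}.

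The term $\lambda(n,\reg I)$ rests on a structure theorem for intersections of restrictions of $I$ (Theorem \ref{decomposition}). Every Betti degree of such an intersection is a union of Betti degrees of $I$, and these form a cross-intersecting system together with the sets of deleted variables. Bollob\'as's inequality then gives the exact constant. The starting point is the resolution of an intersection by a tensor product, in the spirit of Kalai and Meshulam \cite{KM}. The new step removes the redundant factors from this product.

Section 1 fixes notation and collects the tools. Section 2 contains the upper bounds. Section 3 shows that they are sharp and proves Theorem \ref{no-linear}.

\section{Preliminaries}

For $U\subseteq[r]=\{1,\ldots,r\}$ and $a\in\R^r$ we write $x^U=\prod_{j\in U}x_j$, $P_U=(x_j\mid j\in U)$, $a(U)=\sum_{j\in U}a_j$ and $|a|=a([r])$. A \emph{cover} of $I$ is a set $C$ with $P_C\in\Min(I)$. So $x^a\in I^{(n)}$ if and only if $a(C)\ge n$ for every cover $C$. Homology has coefficients in $K$. See \cite{MS} for background.

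\subsection{Regularity}
For a monomial ideal $J$, let $d(J)$ be the largest degree of a minimal generator. If $J$ is square-free, put $\beta_{i,W}(J)=\dim_K\Tor_i(J,K)_W$ for $W\subseteq[r]$. Then $\reg J$ is the maximum of $|W|-i$ over the nonzero $\beta_{i,W}(J)$. We use the following standard facts about nonzero proper monomial ideals.

\begin{lem}\label{facts}
\begin{enumerate}
\item If $x_j\notin J$, then $\reg J\le\max\{\reg(J:x_j)+1,\reg(J,x_j)\}$ \cite[Lemma 2.10]{DHS}.
\item If $J'\ne0$ is generated by the minimal generators of $J$ that divide a given monomial, then $\reg J'\le\reg J$ \cite[Lemma 4.4]{HHZ}.
\item If $J$ and $J'$ involve disjoint sets of variables, then $\reg(J\cap J')=\reg J+\reg J'$.
\item By Hochster's formulas, $\reg R/I_\Delta$ is the largest $j$ such that $\h_{j-1}\ne0$ for some link in $\Delta$. It is also the largest such $j$ for induced subcomplexes of $\Delta$.
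\end{enumerate}
\end{lem}

\subsection{Degree complexes}
Let $a\in\N^r$ with $x^a\notin I^{(n)}$. Put
\[
J_{a,n}=\sqrt{I^{(n)}:x^a}=\bigcap_{C\text{ a cover},\ a(C)\le n-1}P_C .
\]
The simplicial complex $\Delta_{a,n}$ of this ideal is called a \emph{degree complex} of $I^{(n)}$. Define
\[
b_n=b_n(I)=\max\{\reg J_{a,n}\mid a\in\N^r,\ x^a\notin I^{(n)}\}.
\]
Clearly $b_n\le b$.

Let $\alpha\in\Z^r$, let $G=\{j\mid\alpha_j<0\}$, and let $a$ be obtained from $\alpha$ by replacing the negative entries with $0$. Takayama's formula \cite{T}, in the form recalled in \cite[Section 1.2]{HT}, states that
\begin{equation}\label{eq-Tak}
\dim_KH^i_\mi(R/I^{(n)})_\alpha=\dim_K\h_{i-|G|-1}(\lk_{\Delta_{a,n}}G),
\end{equation}
where the right side is $0$ if $x^a\in I^{(n)}$ or $G\notin\Delta_{a,n}$.

The next lemma is implicit in the proof of \eqref{eq-HT} in \cite{HT}. We include a short proof by scaling; compare \cite{MN}.

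\begin{lem}\label{reduction}
$\reg I^{(n)}\le\delta(n-1)+b_n$ for all $n\ge1$.
\end{lem}

\begin{proof}
Choose $i$ and $\alpha$ with $H^i_\mi(R/I^{(n)})_\alpha\ne0$ and $\reg R/I^{(n)}=|\alpha|+i$, and let $G,a$ be as above. By \eqref{eq-Tak} and Lemma \ref{facts}(4) we have $i-|G|\le\reg R/J_{a,n}$. Since $|\alpha|\le|a|-|G|$, we get $\reg I^{(n)}\le|a|+b_n$.

For $q\ge1$ we have $\Delta_{qa,\,q(n-1)+1}=\Delta_{a,n}$. Apply \eqref{eq-Tak} to the vector which equals $qa$ outside $G$ and $-1$ on $G$. This gives
\[
\reg R/I^{(q(n-1)+1)}\ge q|a|-|G|+i .
\]
Dividing by $q$ and letting $q\to\infty$, we obtain $|a|\le\delta(n-1)$.
\end{proof}

\subsection{Labelled complexes}
A \emph{labelled complex} is a finite complex $D$ of $K$-vector spaces in degrees $\ge0$, together with a homogeneous basis and a label $W_c\subseteq[r]$ for each basis element $c$. We require that $\partial c$ involves only basis elements whose labels are contained in $W_c$. Let $D_{\le U}$ be the subcomplex spanned by the $c$ with $W_c\subseteq U$. Let $D_{=U}$ be the quotient of $D_{\le U}$ spanned by the $c$ with $W_c=U$.

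Let $J$ be a square-free monomial ideal, possibly $0$ or $R$. We say that $D$ \emph{resolves} $J$ if $x^{W_c}\in J$ for all $c$, and there is an augmentation $\varepsilon\colon D\to K$ which is a quasi-isomorphism on $D_{\le U}$ whenever $x^U\in J$. Assigning to each $c$ a free $R$-module generated in degree $W_c$ then gives a free resolution of $J$. Therefore
\begin{equation}\label{eq-Tor}
H_i(D_{=U})\cong\Tor_i(J,K)_U .
\end{equation}
Suppose that a subcomplex spanned by basis elements resolves the same ideal with the same augmentation. Then the inclusion is a comparison map of free resolutions, so it induces isomorphisms on the groups \eqref{eq-Tor}.

We need three constructions.
\begin{itemize}
\item The minimal free resolution of $J$ gives a labelled complex resolving $J$, with $\beta_{i,W}(J)$ basis elements of degree $i$ and label $W$.
\item Let $D(J)$ be the simplicial chain complex of the order complex of the poset $\{U\mid x^U\in J\}$, each chain being labelled by its largest member. It resolves $J$, because $D(J)_{\le U}$ is the chain complex of a cone when $x^U\in J$. If $J\subseteq J'$, then $D(J)\subseteq D(J')$.
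\item Label a tensor product by $W_{c\otimes e}=W_c\cup W_e$. Then $(D\otimes E)_{\le U}=D_{\le U}\otimes E_{\le U}$. So if $D$ and $E$ resolve $J$ and $J'$, then $D\otimes E$ resolves $J\cap J'$.
\end{itemize}

\subsection{Set pairs}
The following inequality is due to Bollob\'as \cite{B}.

\begin{lem}\label{bollobas}
Let $A_1,\ldots,A_m,T_1,\ldots,T_m$ be finite sets such that $A_j\cap T_l=\emptyset$ if and only if $j=l$. Then $\sum_j\binom{|A_j|+|T_j|}{|A_j|}^{-1}\le1$.
\end{lem}

\subsection{The symbolic polyhedron}
This polyhedron is defined in $\R^r$ by $v\ge0$ and $v(C)\ge1$ for all covers $C$. By \cite[Theorem 3.6]{DHHT}, $\delta$ is the maximum of $|v|$ over its vertices. Given a vertex $v$, call a cover $C$ \emph{tight} if $v(C)=1$. Every $j$ with $v_j>0$ belongs to a tight cover, since otherwise $v_j$ could be moved slightly in both directions. In particular $v_j\le1$.

\section{Regularity of symbolic powers}

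By Lemma \ref{reduction} it is enough to estimate $b_n$. We begin with the generators of $J_{a,n}$.

\begin{lem}\label{degree}
If $x^a\notin I^{(n)}$, then $d(J_{a,n})\le d(I^{(n)})\le\delta n$.
\end{lem}

\begin{proof}
Let $x^\gamma$ be a minimal generator of $I^{(n)}$. Each $j$ with $\gamma_j>0$ lies in a cover $C$ with $\gamma(C)=n$. Hence $x^{q\gamma}$ is a minimal generator of $I^{(qn)}$ for all $q\ge1$. So $q|\gamma|\le\reg I^{(qn)}$, which gives $|\gamma|\le\delta n$.

Let $x^U$ be a minimal generator of $J_{a,n}$. Then $x^a(x^U)^n\in I^{(n)}$, so this monomial is divisible by a minimal generator $x^\gamma$ of $I^{(n)}$. For each $u\in U$ there is a cover $C$ with $a(C)<n$ and $C\cap U=\{u\}$. Since $\gamma(C)\ge n$ and $\gamma_j\le a_j$ for $j\notin U$, we get $\gamma_u>0$. Thus $|U|\le|\gamma|$.
\end{proof}

\begin{lem}\label{halving}
Let $J$ be a nonzero proper square-free monomial ideal with at most $t$ minimal primes, and let $g\ge d(J)$ be a real number. Then $\reg J\le g(1+\ln^+(t/g))$.
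\end{lem}

\begin{proof}
Put $\psi(s)=\int_0^s\min\{1,g/u\}\,du$. This function is increasing, and $\psi(s)\le g(1+\ln^+(s/g))$. We show that $\reg J\le\psi(s)$ for $s=|\Min(J)|$. We use induction on the number of variables occurring in minimal generators of degree at least $2$. If there are none, then $\reg J=1=\psi(1)$.

Otherwise let $x^U$ be a minimal generator with $2\le|U|\le g$. Every minimal prime contains a variable of $x^U$. So some $x_j$ with $j\in U$ lies in $c\ge\max\{1,s/g\}$ minimal primes. The ideal $J:x_j$ is proper and has $s-c$ minimal primes, while $(J,x_j)$ has at most $s$. Both ideals are generated in degrees at most $g$, and the induction hypothesis applies to both. Moreover
\[
\psi(s)-\psi(s-c)\ge c\min\{1,g/s\}\ge1 .
\]
By Lemma \ref{facts}(1), $\reg J\le\max\{\psi(s-c)+1,\psi(s)\}=\psi(s)$.
\end{proof}

We turn to the bound in terms of $\reg I$. For $T\subseteq[r]$, let $I_T$ be the ideal generated by the minimal generators of $I$ that involve no $x_j$ with $j\in T$. So $x^U\in I_T$ if and only if $x^{U\setminus T}\in I$. For a family $\T$ of subsets of $[r]$ put $I[\T]=\bigcap_{T\in\T}I_T$, with $I[\emptyset]=R$.

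\begin{thm}\label{decomposition}
Suppose that $\beta_{i,W}(I[\T])\ne0$. Then there are $m\ge0$, sets $T_1,\ldots,T_m\in\T$, and nonzero Betti numbers $\beta_{i_1,W_1}(I),\ldots,\beta_{i_m,W_m}(I)$ such that
\[
W=W_1\cup\cdots\cup W_m,\qquad i=i_1+\cdots+i_m,
\]
and $W_j\cap T_l=\emptyset$ if and only if $j=l$.
\end{thm}

\begin{proof}
We use induction on $|\T|$. If $\T=\emptyset$, then $W=\emptyset$ and $i=0$, and we take $m=0$. Otherwise fix $T_0\in\T$ and put $Q=I[\T\setminus\{T_0\}]$. If $\beta_{i,W}(Q)\ne0$, the induction hypothesis finishes the proof. So assume that
\begin{equation}\label{eq-vanish}
\beta_{i,W}(Q)=0 .
\end{equation}

In the labelled complex given by the minimal resolution of $I$, let $E$ be the subcomplex spanned by the basis elements whose labels are disjoint from $T_0$. It resolves $I_{T_0}$. For a basis element $e$ of $E$ put
\[
\T_e=\{T\in\T\mid T\cap W_e\ne\emptyset\},\qquad Q_e=I[\T_e].
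\]
Since $T_0\notin\T_e$, we have $Q\subseteq Q_e$. Consider
\[
X=D(Q)\otimes E\ \subseteq\ Y=\bigoplus_eD(Q_e)\otimes e\ \subseteq\ D(R)\otimes E .
\]
If $e'$ occurs in $\partial e$, then $W_{e'}\subseteq W_e$, so $\T_{e'}\subseteq\T_e$ and $Q_e\subseteq Q_{e'}$. Hence $Y$ is a subcomplex.

\smallskip
\emph{Step 1: both $X$ and $Y$ resolve $I[\T]$.} For $X$ this holds because $Q\cap I_{T_0}=I[\T]$. Let $c\otimes e$ be a basis element of $Y$. Then $x^{W_c}\in I_T$ for $T\in\T_e$. For $T\in\T\setminus\T_e$ we have $x^{W_e}\in I_T$, since $x^{W_e}\in I$ and $W_e\cap T=\emptyset$. So $x^{W_c\cup W_e}\in I[\T]$.

Now let $x^U\in I[\T]$. Then $x^U\in Q_e$ for every $e$, so each augmentation $D(Q_e)_{\le U}\to K$ is a quasi-isomorphism. Filtering by the degree of $e$ shows that $\varepsilon\otimes1\colon Y_{\le U}\to E_{\le U}$ is a quasi-isomorphism. Since $x^U\in I_{T_0}$, so is $E_{\le U}\to K$. This proves the claim. Consequently the inclusion induces an isomorphism
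\begin{equation}\label{eq-iso}
H_i(X_{=W})\cong H_i(Y_{=W})\ne0 .
\end{equation}

Let $X'\subseteq X_{=W}$ and $Y'\subseteq Y_{=W}$ be spanned by the basis elements $c\otimes e$ with $x^{W_c}\notin I_{T_0}$. These are subcomplexes, and $X'\subseteq Y'$.

\smallskip
\emph{Step 2: $H_i(X_{=W}/X')=0$.} Filter this quotient by $|W_c|$. The associated graded complex is
\[
\bigoplus_{B\subseteq W,\ x^B\in I_{T_0}}D(Q)_{=B}\otimes(E^B)_{=W},
\]
where $E^B$ is the complex $E$ with the new labels $W_e\cup B$. Since $x^B\in I_{T_0}$, the complex $E^B$ resolves the principal ideal $(x^B)$. By \eqref{eq-Tor}, $(E^B)_{=W}$ is exact for $B\ne W$, and for $B=W$ its only homology is $K$ in degree $0$. So only $B=W$ can contribute to the $i$-th homology. Its contribution is $\Tor_i(Q,K)_W$, which vanishes by \eqref{eq-vanish}.

\smallskip
\emph{Step 3: the new pair.} By Step 2 and \eqref{eq-iso}, the map $H_i(X')\to H_i(Y_{=W})$ is surjective with nonzero target. It factors through $H_i(Y')$, so $H_i(Y')\ne0$.

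Filter $Y'$ by $|W_c|+\deg e$. The associated graded complex is the direct sum of the complexes $D(Q_e)_{=B}\otimes e$, over the pairs $(B,e)$ with $B\cup W_e=W$ and $x^B\notin I_{T_0}$. Hence some such pair satisfies
\[
\beta_{i-\deg e,\,B}(Q_e)\ne0 .
\]
The induction hypothesis for $\T_e$ gives triples $(T_j,W_j,i_j)$ with $T_j\in\T_e$, $\bigcup W_j=B$ and $\sum i_j=i-\deg e$. We add the triple $(T_0,W_e,\deg e)$.

It remains to check the intersection conditions involving the new triple. We have $W_e\cap T_0=\emptyset$ by the definition of $E$, and $W_e\cap T_j\ne\emptyset$ because $T_j\in\T_e$. If $W_j\cap T_0$ were empty, then $x^{W_j}\in I_{T_0}$, and so $x^B\in I_{T_0}$. This contradicts the choice of $B$.
\end{proof}

\begin{thm}\label{lambda-bound}
$b_n(I)\le\lambda(n,\reg I)$ for all $n\ge1$.
\end{thm}

\begin{proof}
Put $\rho=\reg I$. Let $x^a\notin I^{(n)}$, let $S$ be the support of $a$, and let
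\[
\T=\{T\subseteq S\mid a(T)\le n-1\}.
\]
Every member of $\T$ has at most $n-1$ elements. The ideal $I:x^{S\setminus T}$ is the intersection of the $P_C$ over the covers with $C\cap S\subseteq T$. Therefore
\begin{equation}\label{eq-colon}
J_{a,n}=\bigcap_{T\in\T}(I:x^{S\setminus T}).
\end{equation}

Introduce new variables $y_s$ for $s\in S$. Let $\tilde I$ be the square-free monomial ideal such that $x^Uy^V\in\tilde I$ if and only if $x^{U\cup V}\in I$. Its complex arises from $\Delta$ by replacing each vertex in $S$ with two adjacent twins. Deleting one of two such twins preserves the homotopy type of any induced subcomplex containing both. So $\reg\tilde I=\rho$ by Lemma \ref{facts}(4).

Regard the members of $\T$ as sets of $y$-variables. Setting all $y_s=1$ turns $\tilde I_T$ into $I:x^{S\setminus T}$. By \eqref{eq-colon} it turns $\tilde I[\T]$ into $J_{a,n}$, and it turns the minimal resolution of $\tilde I[\T]$ into a free resolution of $J_{a,n}$. Thus, if $\beta_{i,U}(J_{a,n})\ne0$, then $\beta_{i,W}(\tilde I[\T])\ne0$ for some set of variables $W$ whose $x$-part is $U$.

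Apply Theorem \ref{decomposition} to $\tilde I$, and let $A_j$ be the $y$-part of $W_j$. Then $A_j\cap T_l=\emptyset$ if and only if $j=l$. Since $|W_j|-i_j\le\rho$, we obtain
\[
|U|-i\le\sum_j\bigl(|W_j|-|A_j|-i_j\bigr)\le\sum_j(\rho-|A_j|)\le\lambda(n,\rho)\sum_j\binom{|A_j|+n-1}{|A_j|}^{-1}.
\]
The last sum is at most $1$ by Lemma \ref{bollobas}, because $|T_j|\le n-1$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $I$ be a nonzero proper square-free monomial ideal with $t$ minimal primes. Then, for all $n\ge1$,
\[
\reg I^{(n)}\le\delta(n-1)+\min\Bigl\{\,b,\ \ \delta n\Bigl(1+\ln^+\frac t{\delta n}\Bigr),\ \ \lambda(n,\reg I)\Bigr\}.
\]
\end{thm}

\begin{proof}
By Lemma \ref{reduction} it suffices to bound $b_n$ by each of the three numbers. The first bound holds by definition, and the third is Theorem \ref{lambda-bound}. Each $J_{a,n}$ has at most $t$ minimal primes and satisfies $d(J_{a,n})\le\delta n$ by Lemma \ref{degree}. So the second bound follows from Lemma \ref{halving}.
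\end{proof}

\begin{cor}\label{cor-height}
Let $\rho=\reg I$ and let $h$ be the largest height of a minimal prime of $I$. Then, for all $n\ge1$,
\[
\reg I^{(n)}\le\delta n\bigl(2+\rho+\rho\ln(1+h/\rho)\bigr).
\]
\end{cor}

\begin{proof}
We may assume that $K$ is infinite. The Alexander dual $I^*$ has $t$ minimal generators, all of degree at most $h$. By Terai's theorem \cite[Theorem 5.59]{MS}, $\pd R/I^*=\rho$. Reduce modulo $r-\rho$ linear forms which form a regular sequence on $R/I^*$. The image of $I^*$ is an ideal in $\rho$ variables with the same graded Betti numbers. Its minimal generators are linearly independent polynomials of degree at most $h$. Hence
\[
t\le\binom{h+\rho}{\rho}\le\bigl(e(1+h/\rho)\bigr)^\rho .
\]
Since $\delta n\ge1$, Theorem \ref{main} gives $\reg I^{(n)}\le\delta n(2+\ln t)$, and the assertion follows.
\end{proof}

\section{Sharpness of the bounds}

All our examples come from one construction. It is modelled on the critical hypergraphs of Tuza \cite{Tu}; a related construction with split graphs is used in \cite{Sel}.

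Let $\Sigma$ be a simplicial complex with vertex set $S$ whose facets all have $k\ge1$ elements. Let $Z$ be a set of further variables. For each facet $A$ of $\Sigma$ choose a nonzero proper square-free monomial ideal $L_A$ in the variables $Z$, and put
\begin{equation}\label{eq-construction}
I=I_\Sigma+\sum_{A\in\F(\Sigma)}x^AL_A ,
\end{equation}
where $\F(\Sigma)$ is the set of facets. The covers of $I$ are of two kinds:
\begin{itemize}
\item the sets $(S\setminus A)\cup C$, where $A\in\F(\Sigma)$ and $C$ is a cover of $L_A$;
\item the sets $S\setminus A'$, where $A'\in\Sigma$ and $|A'|=k-1$.
\end{itemize}

\begin{lem}\label{construction}
Let $I$ be as in \eqref{eq-construction}. Put $n=|S|-k+1$ and $L=\bigcap_AL_A$.
\begin{enumerate}
\item $\reg I\le k+\max_A\reg L_A$.
\item $b\ge b_n\ge\reg L$ and $\reg I^{(n)}\ge|S|+\reg L$.
\item Every vertex $v$ of the symbolic polyhedron satisfies $v(S)\le k+1$. If $(S\setminus A)\cup C$ is a tight cover, then $v(C)\le v_s$ for every $s\in A$.
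\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $L_U=0$ for the faces $U$ of $\Sigma$ that are not facets. Group the monomials of $R/I$ by their support in $S$, starting with the largest supports. This gives a filtration of $R/I$ whose quotients are the modules $K[x_s\ (s\in U),\,Z]/(L_U)$ generated in degree $|U|$, for $U\in\Sigma$. Each has regularity at most $k-1+\max_A\reg L_A$.

(2) Covers of the first kind meet $S$ in $n-1$ elements, and covers of the second kind meet it in $n$ elements. So for the indicator vector $a$ of $S$ we have $J_{a,n}=\bigcap_A(P_{S\setminus A}+L_A)$. The generators of this ideal in the variables $Z$ generate $L$. By Lemma \ref{facts}(2), $b_n\ge\reg L$.

A square-free monomial of $I^{(n)}$ is divisible by $x^{S\setminus A'}$ for every face $A'$ with $k-1$ elements. No vertex lies in all such faces, so the monomial is divisible by $x^S$. The covers of the first kind now show that the square-free monomials of $I^{(n)}$ generate $x^SL$. Apply Lemma \ref{facts}(2) again.

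(3) Some cover is tight, and every cover contains $S\setminus A$ for some facet $A$. For that facet, $v(S)\le1+v(A)\le k+1$. If $(S\setminus A)\cup C$ is tight and $s\in A$, then $(S\setminus A)\cup\{s\}$ is a cover, so $v(S\setminus A)+v_s\ge1=v(S\setminus A)+v(C)$.
\end{proof}

For $N\ge k\ge1$ and $m\ge1$, let $I(N,k,m)$ be the following case of \eqref{eq-construction}. We take $|S|=N$, the facets of $\Sigma$ are all $k$-subsets of $S$, and
\[
L_A=(z_{A,1}z'_{A,1},\ldots,z_{A,m}z'_{A,m}),
\]
with all these variables distinct. Put $M=\binom Nk$. Then $\reg L_A=m+1$, and $\reg L=M(m+1)$ by Lemma \ref{facts}(3).

\begin{lem}\label{delta-example}
$\delta(I(N,k,m))\le(k+1)(1+2M/N)$. In particular, $3\le\delta(I(N,1,m))\le6$.
\end{lem}

\begin{proof}
Let $v$ be a vertex of the symbolic polyhedron. A variable of $L_A$ with positive weight lies in a tight cover $(S\setminus A)\cup C$. Here $C$ has minimum weight among the covers of $L_A$, so the variable weighs no more than its partner. The same then applies to the partner. Hence $z_{A,l}$ and $z'_{A,l}$ have equal weight for every $l$.

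If these weights are not all zero, the variables of $L_A$ therefore have total weight $2v(C)$. By Lemma \ref{construction}(3) this is at most $2v(A)/k$. Summing over $A$ gives $|v|\le v(S)(1+2M/N)$, and $v(S)\le k+1$. The lower bound follows from $\delta\ge d(I)$, which is part of Lemma \ref{degree}.
\end{proof}

\begin{exm}\label{ex-b}
For $I=I(N,1,m)$ we have $\delta\le6$, $\reg I\le m+2$ and $b\ge N(m+1)$. Fix $n$ and $m$ and let $N\to\infty$. The right side of \eqref{eq-HT} tends to infinity, whereas the bound of Theorem \ref{main} stays at most $6(n-1)+\lambda(n,m+2)$.
\end{exm}

\begin{thm}\label{sharp-log}
For $n,m\ge1$ the ideal $I=I(n,1,m)$ has $t=n2^m+1$ minimal primes, and
\[
\reg I^{(n)}\ \ge\ n(m+2)\ \ge\ \frac16\Bigl(\delta(n-1)+\delta n\Bigl(1+\ln^+\frac t{\delta n}\Bigr)\Bigr).
\]
\end{thm}

\begin{proof}
The value of $t$ comes from the list of covers, and the first inequality is Lemma \ref{construction}(2). Since $3\le\delta\le6$, we have $t/(\delta n)\le2^m$. So the expression in parentheses is at most $6n(m+2)$.
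\end{proof}

This ideal has $h=n+m-1$, and $\reg I=m+2$ by Lemmas \ref{construction}(1) and \ref{facts}(2). So for $m\ge n$ it also attains Corollary \ref{cor-height} up to an absolute factor.

\begin{thm}\label{sharp-lambda}
For all $n,\rho\ge2$ there is a square-free monomial ideal $I$ with
\[
\reg I\le\rho,\qquad b_n(I)=\lambda(n,\rho),\qquad\reg I^{(n)}\ge\lambda(n,\rho)+n .
\]
If $\rho>n$, it also satisfies
\[
\reg I^{(n)}\ge\delta(n-1)+\Bigl(1-\frac{3n^2}{\rho}\Bigr)\lambda(n,\rho).
\]
\end{thm}

\begin{proof}
The $k$-th term in the definition of $\lambda(n,\rho)$ is at least the preceding one exactly when $k\le\rho(n-1)/n$. So the maximum is attained at $k=\rho-\lceil\rho/n\rceil\ge1$. Put $N=n+k-1$ and $M=\binom Nk$, so that $\lambda(n,\rho)=(\rho-k)M$.

If $\rho>n$, take $I=I(N,k,\rho-k-1)$. If $\rho\le n$, then $\rho-k=1$, and we use the same $\Sigma$ with each $L_A$ generated by one new variable. In both cases $\reg L_A=\rho-k$ and $\reg L=\lambda(n,\rho)$. The first three assertions follow from Lemma \ref{construction} and Theorem \ref{lambda-bound}.

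Let $\rho>n$. Since $k+1\le N\le M$, Lemma \ref{delta-example} gives $\delta\le3M$. Thus
\[
\delta(n-1)\le3nM=\frac{3n\,\lambda(n,\rho)}{\lceil\rho/n\rceil}\le\frac{3n^2}{\rho}\,\lambda(n,\rho),
\]
which proves the last assertion.
\end{proof}

For Theorem \ref{no-linear} we need primes whose intersection has large regularity, although any subfamily has the same sum as two of its members. The construction below is the thickening of a cubical complex used by Osajda \cite{O} and by Constantinescu, Kahle and Varbaro \cite{CKV}. An example of this kind with two-dimensional homology is given in \cite[Proposition 4.7]{PYZ}.

\begin{lem}\label{thickening}
For every $p\ge0$ there are subsets $F_1,\ldots,F_M$ of a finite set $V$ with the following properties.
\begin{enumerate}
\item The simplicial complex $\Gamma$ generated by the $F_j$ has $\h_p(\Gamma)\ne0$.
\item Every $U\subseteq V$ has a subset $U'$ with $|U'|\le2$ such that each $F_j$ containing $U'$ contains $U$.
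\end{enumerate}
\end{lem}

\begin{proof}
For $p=0$ take the two singletons in a set with two elements. Given a family for $p$, let the new ground set be $\{0,1\}^V$. For every $j$ and every $\epsilon\in\{0,1\}^{V\setminus F_j}$, let $F_{j,\epsilon}$ be the set of vectors that agree with $\epsilon$ outside $F_j$. We check (1) and (2) for the sets $F_{j,\epsilon}$, with $p+1$ in place of $p$.

Let $\Gamma'$ be the complex generated by these sets. Let $\Omega$ be the union of their convex hulls, which are faces of the cube $[0,1]^V$. The two covers have the same nerve, and their nonempty intersections are simplices and cubes respectively. So $\Gamma'\simeq\Omega$ by the nerve theorem.

The cellular chain complex of $[0,1]$ is the direct sum of the span of a vertex and the span of $\iota$ and $\partial\iota$, where $\iota$ is the edge. Accordingly, the chain complex of $\Omega$ has a direct summand spanned by the products with factor $\iota$ on $\sigma$ and $\partial\iota$ on $V\setminus\sigma$, for $\sigma\in\Gamma$. This summand is the augmented chain complex of $\Gamma$ shifted by one. Hence $\h_{p+1}(\Gamma')\ne0$.

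For (2), let $U\subseteq\{0,1\}^V$ be nonempty, and let $B$ be the set of coordinates that are not constant on $U$. Choose $B'\subseteq B$ with $|B'|\le2$ by property (2) of the old family. There are $u,u'\in U$ which differ in every coordinate of $B'$. This is clear if $|B'|\le1$. If $|B'|=2$, take two vectors differing in the first coordinate of $B'$. If they agree in the second, choose a vector of $U$ that differs from them there; it differs from one of the two in both coordinates.

Now suppose that $u,u'\in F_{j,\epsilon}$. Then $B'\subseteq F_j$, so $B\subseteq F_j$, and therefore $U\subseteq F_{j,\epsilon}$.
\end{proof}

\begin{thm}\label{no-linear}
For every $c>0$ there are a square-free monomial ideal $I$ and an integer $n\ge1$ with $\reg I\le3$, $\delta(I)\le9$ and $\reg I^{(n)}>cn$.
\end{thm}

\begin{proof}
Choose an integer $p\ge2c$, and let $V$, $F_1,\ldots,F_M$ and $\Gamma$ be as in Lemma \ref{thickening}. No $F_j$ equals $V$, since $\Gamma$ is not a simplex. Let $\Sigma$ be the complete bipartite graph with parts $\{u_1,\ldots,u_M\}$ and $\{w_1,\ldots,w_M\}$, so that $k=2$. To the edge $\{u_i,w_j\}$ attach the prime
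\[
L_{ij}=(z_{i,y}\mid y\in V\setminus F_j),
\]
and let $I$ be the ideal \eqref{eq-construction}. Then $\reg I\le3$ by Lemma \ref{construction}(1).

For each $i$, the ideal $\bigcap_jL_{ij}$ is a copy of $I_\Gamma$ in the variables $z_{i,y}$. It has regularity at least $p+2$ by Lemma \ref{facts}(4). For $n=2M-1$, Lemmas \ref{facts}(3) and \ref{construction}(2) give
\[
\reg I^{(n)}\ge2M+M(p+2)>cn .
\]

It remains to bound $\delta$. Let $v$ be a vertex of the symbolic polyhedron, and fix $i$. Each variable $z_{i,y}$ of positive weight belongs to some $L_{ij}$ whose associated cover is tight. Choose a minimal set of such indices $j$ whose primes together contain all these variables.

This set has at most two elements. Otherwise, minimality gives indices $j_1,j_2,j_3$ and elements $y_1,y_2,y_3$ such that $y_l\notin F_{j_{l'}}$ if and only if $l=l'$. Then $U=\{y_1,y_2,y_3\}$ violates Lemma \ref{thickening}(2).

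By Lemma \ref{construction}(3), the variables of each chosen prime have total weight at most $v_{u_i}$. So the variables $z_{i,y}$, $y\in V$, have total weight at most $2v_{u_i}$. Summing over $i$ gives $|v|\le3v(S)\le9$.
\end{proof}

We end with the questions that remain open.

\begin{rem}
Theorem \ref{no-linear} shows that the logarithm in Corollary \ref{cor-height} cannot be replaced by a constant. The examples, however, make $\reg I^{(n)}/n$ grow very slowly. We do not know whether $\reg I^{(n)}=O(\delta n\reg I\cdot\ln(2\delta n))$ holds for all square-free monomial ideals.

Theorems \ref{lambda-bound} and \ref{sharp-lambda} determine the largest value of $b_n$ exactly. They determine the largest value of $\reg I^{(n)}-\delta(n-1)$ only asymptotically, for fixed $n$ and large $\reg I$. They do not settle the conjecture of Kim and Lew \cite{KL}, which does not involve $\delta$.
\end{rem}

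\end{document}
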